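# Legendrian knots with the same Stein trace, without diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casals, Etnyre and Kegel proved that infinitely many Legendrian knots share a Stein trace, and that pairs sharing a Stein trace exist for every Thurston–Bennequin invariant. We give a short proof that uses no knot diagram, no handle slide and no computer. The same construction gives arbitrarily large families with any admissible classical invariants. It also gives smoothly isotopic examples, answering a question of those authors.

## 1. Introduction

The *Stein trace* $W_L$ of a Legendrian knot $L\subset(S^3,\xi_{st})$ is the standard ball $B^4$ with a Weinstein 2-handle attached along $L$. We write $\simeq$ for deformation equivalence of Weinstein domains. Such domains are symplectomorphic after a deformation, so they are *equivalent* in the sense of [CEK].

**Theorem 1.**

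(i) *There are infinitely many Legendrian knots in $(S^3,\xi_{st})$ with $(\mathrm{tb},\mathrm{rot})=(1,0)$, pairwise not smoothly isotopic, whose Stein traces are all equivalent.*

(ii) *Let $m,r\in\mathbb Z$ with $m+r$ odd, and let $k\ge1$. There are Legendrian knots $K_0,\dots,K_k$ in $(S^3,\xi_{st})$ with $(\mathrm{tb},\mathrm{rot})=(m,r)$, pairwise not smoothly isotopic, whose Stein traces are all equivalent.*

**Previous work.** Part (i), together with pairs for each value of tb, is the main theorem of Casals, Etnyre and Kegel [CEK, Theorem 1.2]. They also remark that the rotation number of a pair can be prescribed. Theirs is the only earlier proof I know.

For (i) they develop handle slides over contact $(\pm1/n)$-surgeries, a contact version of Osoinach's annulus twist [Os], and a lemma extending contactomorphisms over traces. For pairs they use two further diagrammatic constructions, one for $\mathrm{tb}\le1$ and one for $\mathrm{tb}>1$. The three families are distinguished by SnapPy computations and volume estimates. For (i), a theorem of Baker, Gordon and Luecke is offered as an alternative.

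**What is new.** One construction replaces all three.

- The traces in (i) are equivalent because they come from attaching a handle to one fixed domain along Legendrian isotopic knots. The isotopy is a linear interpolation of functions.
- The knots in (i) are distinguished because their surgery duals represent the elements $ab^n$ of a Kleinian group, and $|\operatorname{tr}(ab^n)|$ is unbounded.
- Part (ii) follows by tying a local knot into one handle and comparing bridge numbers.

Unlike [CEK], we do not exhibit fronts of the knots. The cases $k\ge2$ of (ii) go beyond their theorem. So does the following by-product, which answers [CEK, Question 5.1] and is not needed for Theorem 1.

**Theorem 2.** *There are two Legendrian knots in $(S^3,\xi_{st})$ with the same smooth type, the same $\mathrm{tb}$ and $\mathrm{rot}$, and equivalent Stein traces, which are not Legendrian isotopic, even as unoriented knots.*

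**Credit for ideas.** Nakamura [Na] describes the smooth traces arising from annulus twists as $T^2\times D^2$ with two 2-handles, and relates annulus twists to the fishtail symmetry used by Gompf [Go]. Lemma 3 is a contact form of that symmetry. Obtaining two knots by attaching two handles in either order is the principle behind dualizable patterns and RGB links [Br, Pi], also used in [CEK]. Tying a local knot into one of the handles appears in [BM, BKM].

### Standard results used

**(F1) Handles** [CE, Chapters 11–12]. Write $Z\cup h_A$ for a Weinstein domain $Z$ with a 2-handle attached along a Legendrian knot $A\subset\partial Z$. Its deformation class is unchanged by Legendrian isotopy of $A$ and by deformation of $Z$. A handle whose attaching circle misses the belt circles of some earlier 2-handles can be attached before them. Surgery on a belt circle, framed by the cocore, undoes the surgery on the attaching circle.

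A Morse function on a closed surface gives a Weinstein handle decomposition of its disc cotangent bundle. The cores lie in the zero section, and the cocores of the 2-handles are the fibres over the local maxima.

A generator of $H_2(W_L)=\mathbb Z$ has square $\mathrm{tb}(L)-1$, and $c_1$ takes the value $\pm\mathrm{rot}(L)$ on it. So $W_L$ determines $\mathrm{tb}(L)$ and $|\mathrm{rot}(L)|$.

**(F2) Gromov–Eliashberg–McDuff** [CE, Theorem 16.6]. A Weinstein domain with boundary diffeomorphic to $S^3$ is deformation equivalent to the standard $B^4$.

**(F3) Myers** [My, Theorem 1.1 and Lemma 2.1]. Call a compact connected orientable 3-manifold with boundary *excellent* if it is irreducible, boundary-irreducible, anannular, atoroidal and not a ball. Any proper arc in $T^2\times I$ is homotopic rel endpoints to an arc with excellent exterior.

Suppose that splitting $E$ along a proper two-sided connected surface $F$ with $\chi(F)<0$ gives an excellent manifold, in which the two copies of $F$ and the rest of the boundary are incompressible. Then $E$ is excellent.

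**(F4) Thurston and Mostow** (see [Th]). An excellent manifold bounded by one torus is hyperbolic, as are all but finitely many of its Dehn fillings. Every self-diffeomorphism of a closed hyperbolic 3-manifold is homotopic to an isometry.

**(F5) Schubert** (see [Sc]). Bridge number satisfies $\mathrm{br}(J\#J')=\mathrm{br}(J)+\mathrm{br}(J')-1$. If a knot $K$ lies in a tubular neighbourhood of a nontrivial knot $J$ and meets every meridian disc at least twice, then $\mathrm{br}(K)\ge2\,\mathrm{br}(J)$.

We also use the light bulb trick: a knot in $S^1\times S^2$ that meets $\{pt\}\times S^2$ transversely once is isotopic to $S^1\times\{pt\}$. Hence every integral surgery on it gives $S^3$.

## 2. A contact torus bundle

Let $D$ be the disc cotangent bundle of $\mathbb R^2/\mathbb Z^2$. Its boundary is $T^3$, with coordinates $x,y\in\mathbb R/\mathbb Z$ and $\theta\in\mathbb R/2\pi\mathbb Z$, and contact form
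$$\alpha=\cos\theta\,dx+\sin\theta\,dy .$$
Put $X=D\cup h_\Lambda$, where $\Lambda$ is the Legendrian circle $\{x=\theta=0\}$.

Let $\widetilde T$ be the cover of $T^3$ in which $x\in\mathbb R$. A *shear* is a map of $\widetilde T$ of the form
$$(x,y,\theta)\longmapsto\bigl(x+u(\theta),\,y+v(\theta),\,\theta\bigr),\qquad u'\cos\theta+v'\sin\theta=0,$$
where $u$ is real-valued and $v$ takes values in $\mathbb R/\mathbb Z$. Its *degree* is the degree of $v$. Shears preserve $\alpha$ and form an abelian group. Two shears of equal degree are joined through shears by linear interpolation.

Fix a sufficiently small $\varepsilon\in(0,1/100)$. Call a shear *thin* if $|u|<\varepsilon$ and it is the identity outside $\{|\theta|<\varepsilon\}$. Thin shears exist in every degree $n$. Indeed, take $v'$ to be a very narrow even bump at $\theta=0$ with integral $n$. Then $u'=-v'\tan\theta$ is odd, so it has a small primitive supported near $0$.

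**Lemma 3.** *Let $\Phi$ be a thin shear of degree $e=\pm1$ followed by the translation $x\mapsto x+1$, and let $M=\widetilde T/\langle\Phi\rangle$.*

(a) *For one choice of the sign $e$, the contact manifold $M$ is $\partial X$. The identification preserves the coordinates $(x,y,\theta)$, $0\le x\le1$, outside a small neighbourhood of $\Lambda$.*

(b) *Every shear induces a contactomorphism of $M$ that is contact isotopic to the identity.*

*Proof.* (a) Let $u,v$ define the thin shear. The fundamental domain $\{0\le x\le1+u(\theta)\}$ shows that $M$ is obtained from $T^3$ by cutting along the torus $\{x=0\}$ and regluing by a Dehn twist along $\Lambda$. The contact form is unchanged outside a small standard neighbourhood of $\Lambda$.

This regluing is $(\pm1)$-surgery on $\Lambda$ relative to the framing given by the torus, which is the contact framing $\partial_\theta$. Choose $e$ so that the coefficient is $-1$. The manifold $M$ is tight, since it is covered by the standard contact space $(\mathbb R^3,\ker\alpha)$. The contact structure has a unique tight extension over the surgery solid torus, and that extension is Legendrian surgery [DG].

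(b) Shears commute with $\Phi$, so they descend to $M$. A shear of degree $n$ is joined through shears to $\Phi^{en}$, which induces the identity on $M$. ∎

## 3. Proof of Theorem 1(i)

### The domain

The circle $\ell=\{y=\frac12,\ \theta=\frac\pi2\}\subset M$ is Legendrian. Consider the slab $R=\{\frac13\le x\le\frac23\}\cong T^2\times I$. Using (F3), replace $\ell\cap R$ by an arc with excellent exterior in $R$, and call the resulting knot $\beta$.

Split the exterior of $\beta$ along the once-punctured torus $F\subset\{x=\frac14\}$. The result is homeomorphic to the exterior of the arc. Its boundary is an incompressible genus two surface, made of two copies of $F$ and an annulus, and these three essential subsurfaces are incompressible too. By (F3), the exterior of $\beta$ is excellent.

Make $\beta$ Legendrian by an isotopy supported in $R$. Then stabilize it inside $R$ until its Legendrian surgery slope avoids the finitely many exceptions in (F4). Now
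$$W=X\cup h_\beta$$
has hyperbolic boundary $Y=\partial W$.

### The knots

For $n\in\mathbb Z$, let $\Psi_n$ be a thin shear of degree $n$, acting on $M$. Put $\beta_n=\Psi_n^{-1}(\beta)$. By Lemma 3(b), $\beta_n$ is Legendrian isotopic to $\beta$, so
$$W_n:=X\cup h_{\beta_n}\simeq W .$$

Since $\Psi_n$ is thin, $\beta_n$ agrees with $\ell$ outside $\{0.3<x<0.7\}$. So $\beta_n$ meets each of the tori $\{x=\frac14\}$ and $\{x=\frac34\}$ transversely once, and it misses the circles
$$c=\{x=\tfrac14,\ y=0\},\qquad c'=\{x=\tfrac34,\ y=0\}.$$

These circles bound cotangent fibres of $D$. Choose a Morse function on the base torus whose local maxima are $(\frac14,0)$ and $(\frac34,0)$. Then $c$ and $c'$ are the belt circles of two 2-handles of $D$, with cocore framing $\partial_y$. Both $\Lambda$ and $\beta_n$ miss them, so these two handles can be attached last:
$$W_n=Z_n\cup h_A\cup h_{A'}.$$
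Here $c$ is the belt circle of $h_A$, and $c'$ is that of $h_{A'}$.

**Lemma 4.** *Surgery on either of the framed circles $c,c'\subset\partial W_n$ gives $S^3$. In this $S^3$ the other circle is a $0$-framed unknot.*

*Proof.* We treat $c$; the argument for $c'$ is the same. Start from $M$, and do the surgery on $c$ before the surgery on $\beta_n$.

The circle $c$ lies on the torus $\{x=\frac14\}$ and is framed by it. So surgery on $c$ amounts to cutting $M$ along this torus, attaching a 3-dimensional 2-handle along each copy of $c$, and gluing the two resulting boundary spheres together to form a sphere $S$.

The cut manifold is $T^2\times I$. The two copies of $c$ differ by a Dehn twist along the $y$-circle, so they form a basis of $H_1(T^2)$. Attaching the two handles therefore gives $S^3$ minus two balls, that is, $S^2\times I$. Thus the surgery gives $S^1\times S^2$, with $S=\{pt\}\times S^2$. The knot $\beta_n$ meets $S$ once, so surgery on it gives $S^3$.

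The annulus $\{y=0,\ \frac14\le x\le\frac34\}$, capped by the core of one of the two handles, is a disc. It is bounded by $c'$, induces the framing of $c'$, and misses $S$. Remove its intersections with $\beta_n$ one at a time, starting nearest to $S$ along $\beta_n$, by tubing along $\beta_n$ to parallel copies of $S$. The resulting embedded disc survives the surgery on $\beta_n$. ∎

By Lemma 4 and (F2), $Z_n\cup h_{A'}\simeq B^4$. Under this equivalence $A$ becomes a Legendrian knot $L_n\subset(S^3,\xi_{st})$, and
$$W_{L_n}\simeq W_n\simeq W .$$

The zero section of $D$ is a Lagrangian torus in $W$, so its class has square $0$ and $c_1$ vanishes on it. This class is nonzero, because attaching 2-handles is injective on $H_2$. Since $H_2(W)=\mathbb Z$, we get $(\mathrm{tb},\mathrm{rot})(L_n)=(1,0)$.

### Distinguishing the knots

Let $a,b\in\pi_1(Y)\subset \mathrm{PSL}_2(\mathbb C)$ be the classes of the circles $\{y=0\}$ and $\{\theta=0\}$ in $F$, based at their intersection point.

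The circle $c\subset\partial W_n$ is the core of the surgery solid torus of $L_n$. The map $\Psi_n$ induces a diffeomorphism $\partial W_n\to Y$. The image $\Psi_n(c)$ follows $a$, except that near $\theta=0$ it winds $n$ times in the $y$-direction. So it is freely homotopic to $ab^n$. Put
$$t_n=|\operatorname{tr}(ab^n)|.$$

Suppose $L_n$ and $L_j$ are smoothly isotopic. They have the same surgery framing, so some diffeomorphism of $Y$ carries $\Psi_n(c)$ to $\Psi_j(c)$. Isometries and inversion preserve $|\operatorname{tr}|$, so Mostow rigidity gives $t_n=t_j$. It therefore suffices to show that $(t_n)_{n\in\mathbb Z}$ is unbounded.

First, $b\ne1$. Otherwise the commutator $[a,b]$ would be trivial in $\pi_1(Y)$. This commutator is represented by $\partial F$, a meridian of $\beta$. The surjection $\pi_1(M\setminus\beta)\to\pi_1(Y)$ would then factor through $\pi_1(M)$, which is solvable because $M$ is a torus bundle. But the group of a closed hyperbolic 3-manifold is not solvable.

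Hence $b$ is loxodromic, and we may take $b=\pm\operatorname{diag}(\lambda,\lambda^{-1})$ with $|\lambda|>1$. The diagonal entries $p,q$ of $a$ are not both zero, since $\pi_1(Y)$ has no element of order two. Therefore
$$t_n=|p\lambda^n+q\lambda^{-n}|$$
is unbounded. This proves Theorem 1(i). ∎

## 4. Proof of Theorem 1(ii)

Lift $\Psi_n(c')$ to $\widetilde T$ near $x=\frac34$ and apply $\Phi^{-1}$. This gives another lift, near $x=-\frac14$, which winds $n-e$ times in the $y$-direction near $\theta=0$ and has $y=0$ elsewhere. It slides to $x=\frac14$ without meeting the preimage of $\beta$. So $\Psi_n(c')$ is freely homotopic to $ab^{n-e}$ in $Y$.

The sequence $t_n$ is not constant, so we can fix $n$ with $t_n\ne t_{n-e}$. Then

$$c\text{ and }c'\text{ are not freely homotopic in }\partial W_n\text{, with any orientations.}\tag{1}$$

Write $Z=Z_n$, orient $A$ and $A'$, and let $V=\partial Z\setminus\nu A$ be the exterior of $A$.

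**Lemma 5.** *$V$ is a solid torus whose meridian is the meridian of $A$. Every meridian disc of $V$ transverse to $A'$ meets $A'$ at least twice.*

*Proof.* $V$ is also the exterior of $c$ in $\partial(Z\cup h_A)$, and the framing curve of $c$ is the meridian of $A$. So the first claim follows from Lemma 4.

The exterior of $A\cup A'$ lies in $\partial W_n$, where the meridians of $A$ and $A'$ are parallel to $c$ and $c'$. A meridian disc meeting $A'$ once would give an annulus contradicting (1). A meridian disc missing $A'$ would make $c$ null-homotopic in $\partial W_n$. But $c$ is parallel to the meridian of $L_n$, so it generates $H_1(\partial W_n)=\mathbb Z$. ∎

For an oriented Legendrian knot $J\subset(S^3,\xi_{st})$, form the Legendrian connected sum $A\#J$ in a Darboux ball inside $\nu A$.

**Lemma 6.** *$\partial(Z\cup h_{A\#J})$ is $S^3$, and in it $V$ is a tubular neighbourhood of a knot of the smooth type of $J$.*

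*Proof.* The exterior of $A\#J$ in $\nu A$ is the union of the knot exterior $E(J)$ and $\Pi\times S^1$, where $\Pi$ is a pair of pants. On the three boundary tori of $\Pi\times S^1$, the circle factor is the meridian of $A$, of $J$ and of $A\#J$.

An integral surgery slope on $A\#J$ meets the circle factor once. So the filling turns $\Pi\times S^1$ into $(\text{annulus})\times S^1$. The surgered manifold is thus $V\cup E(J)$, glued meridian to meridian. ∎

By (F2), $Z\cup h_{A\#J}\simeq B^4$. Fix such an equivalence for each $J$. It turns $A'$ into a Legendrian knot $P(J)\subset(S^3,\xi_{st})$. Lemmas 5 and 6 and (F5) give
$$\mathrm{br}(P(J))\ge2\,\mathrm{br}(J)\qquad\text{if $J$ is smoothly nontrivial.}\tag{2}$$

Symmetrically, $Z\cup h_{A'\#J'}\simeq B^4$ for every $J'$, and this turns $A$ into a Legendrian knot $Q(J')$. Attaching the two handles in either order gives
$$W_{P(J)\#J'}\;\simeq\;Z\cup h_{A\#J}\cup h_{A'\#J'}\;\simeq\;W_{J\#Q(J')}.\tag{3}$$

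Let $U$ be the Legendrian unknot with $\mathrm{tb}=-1$, and put
$$K_i=P^i(J)\,\#\,Q^{k-i}(U),\qquad 0\le i\le k,$$
where exponents denote iteration. By (3), $W_{K_{i+1}}\simeq W_{K_i}$ for $0\le i<k$.

It remains to choose $J$. Let $C=\max_{0\le j\le k}\mathrm{br}(Q^j(U))$. The sum of $N$ right-handed trefoils with $(\mathrm{tb},\mathrm{rot})=(1,0)$ has invariants $(2N-1,0)$ and bridge number $N+1$. A stabilization changes $(\mathrm{tb},\mathrm{rot})$ by $(-1,\pm1)$, and $\mathrm{tb}+\mathrm{rot}$ is always odd. So for large $N$, some iterated stabilization $J$ of this sum has $\mathrm{br}(J)>C$ and gives $K_0=J\#Q^k(U)$ the invariants $(m,r)$. By (F1), every $K_i$, suitably oriented, then has these invariants.

Put $b_i=\mathrm{br}(P^i(J))$. By (2), $b_{i+1}\ge2b_i$ and $b_i>C$ for all $i$. Hence
$$\mathrm{br}(K_i)<b_i+C<2b_i\le b_{i+1}\le\mathrm{br}(K_{i+1}).$$
So no two of the $K_i$ are smoothly isotopic. This completes the proof of Theorem 1. ∎

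## 5. A by-product: proof of Theorem 2

Only this section uses the following four results.

- For $p\ge3$, the twist knot denoted $K_{-2p}$ in [ENV] has more than two oriented Legendrian representatives with $(\mathrm{tb},\mathrm{rot})=(1,0)$ [ENV, Theorem 1.1]. These infinitely many knot types are prime, invertible, two-bridge and of genus one.
- Every Legendrian knot satisfies $\mathrm{tb}\le2g_4-1$, where $g_4$ is the smooth slice genus [Ru].
- A satellite of a nontrivial knot is prime if its pattern has no local knots in the solid torus and meets every meridian disc at least twice [Li].
- A sum of oriented Legendrian knots of maximal tb has maximal tb. The prime Legendrian summands of a knot of maximal tb are unique up to order and Legendrian isotopy [EH].

Choose one of these twist knots, $\tau$, that is not a smooth summand of $P(U)$. Choose representatives $J,J'$ of $\tau$ with invariants $(1,0)$ that are not Legendrian isotopic with either orientation. Put
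$$K=PQ(J)\,\#\,J',\qquad K'=PQ(J')\,\#\,J.$$

*The traces agree.* By (3), both are equivalent to the trace of $Q(J)\#Q(J')$.

*The classical invariants agree.* The knots $P(U)$ and $Q(U)$ have trace $W$, so they have invariants $(1,0)$. Taking one of the two knots in (3) to be $U$ shows that $P$ and $Q$ raise tb by $2$ and preserve $|\mathrm{rot}|$. So $PQ(J)$ and $PQ(J')$ have invariants $(5,0)$, while $K$ and $K'$ have invariants $(7,0)$.

By construction, the oriented smooth type of the output of $P$ or $Q$ depends only on the oriented smooth type and tb of the input. So $PQ(J)$ and $PQ(J')$ are smoothly isotopic, and hence so are $K$ and $K'$.

*Both knots have maximal tb.* The zero section minus the cores of $h_A$ and $h_{A'}$ is a twice-punctured torus in $Z$ bounded by $A\cup A'$. For any Legendrian knot $L$, take its boundary sum with a minimal genus slice surface for $L$, and cap off with the core of $h_{A\#L}$. This shows $g_4(P(L))\le g_4(L)+1$, and likewise for $Q$. Thus $PQ(J)$ and $PQ(J')$ have $g_4\le3$, and their value $\mathrm{tb}=5$ is maximal. The knots $J,J'$ also have maximal tb, so $K$ and $K'$ do.

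*They are not Legendrian isotopic.* The knot $PQ(J)$ is a satellite with pattern $A'\subset V$ and companion $Q(J)$. The companion is nontrivial, since it has $\mathrm{tb}=3$. Local knots of the pattern are summands of $P(U)$. After untying them, the pattern still meets every meridian disc at least twice, and the satellite is prime with bridge number at least $4$. So $\tau$ is not a smooth summand of $PQ(J)$ or of $PQ(J')$.

Each of $K$ and $K'$ therefore has exactly one prime Legendrian summand of type $\tau$, namely $J'$ and $J$ respectively. A Legendrian isotopy from $K$ to $\pm K'$ would make $J'$ Legendrian isotopic to $\pm J$, contrary to our choice. ∎

## References

[BKM] K. L. Baker, M. Kegel, K. Motegi, *Knots not detected by any trace*, arXiv:2503.14172.

[BM] K. L. Baker, K. Motegi, *Noncharacterizing slopes for hyperbolic knots*, Algebr. Geom. Topol. 18 (2018), 1461–1480.

[Br] W. R. Brakes, *Manifolds with multiple knot-surgery descriptions*, Math. Proc. Cambridge Philos. Soc. 87 (1980), 443–448.

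[CE] K. Cieliebak, Y. Eliashberg, *From Stein to Weinstein and back*, AMS Colloquium Publications 59, 2012.

[CEK] R. Casals, J. Etnyre, M. Kegel, *Stein traces and characterizing slopes*, arXiv:2111.00265.

[DG] F. Ding, H. Geiges, *Symplectic fillability of tight contact structures on torus bundles*, Algebr. Geom. Topol. 1 (2001), 153–172.

[EH] J. Etnyre, K. Honda, *On connected sums and Legendrian knots*, Adv. Math. 179 (2003), 59–74.

[ENV] J. Etnyre, L. Ng, V. Vértesi, *Legendrian and transverse twist knots*, J. Eur. Math. Soc. 15 (2013), 969–995.

[Go] R. Gompf, *More Cappell–Shaneson spheres are standard*, Algebr. Geom. Topol. 10 (2010), 1665–1681.

[Li] C. Livingston, *Homology cobordisms of 3-manifolds, knot concordances, and prime knots*, Pacific J. Math. 94 (1981), 193–206.

[My] R. Myers, *Excellent 1-manifolds in compact 3-manifolds*, Topology Appl. 49 (1993), 115–127.

[Na] K. Nakamura, *Torus surgery on knot traces*, arXiv:2503.20684.

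[Os] J. Osoinach, *Manifolds obtained by surgery on an infinite number of knots in $S^3$*, Topology 45 (2006), 725–733.

[Pi] L. Piccirillo, *Shake genus and slice genus*, Geom. Topol. 23 (2019), 2665–2684.

[Ru] L. Rudolph, *The slice genus and the Thurston–Bennequin invariant of a knot*, Proc. Amer. Math. Soc. 125 (1997), 3049–3050.

[Sc] J. Schultens, *Additivity of bridge numbers of knots*, Math. Proc. Cambridge Philos. Soc. 135 (2003), 539–544.

[Th] W. Thurston, *Three-dimensional manifolds, Kleinian groups and hyperbolic geometry*, Bull. Amer. Math. Soc. 6 (1982), 357–381.
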